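\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,natbib}
\newcommand{\x}{\boldsymbol\theta}
\newcommand{\best}{\boldsymbol\theta^{*}}
\newcommand{\obs}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sf}{\boldsymbol\Sigma_f}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf Calibration without emulation: the number of runs needed to tune a computer model with spatial output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The calibration of an expensive computer model usually starts by reducing its output to a few coefficients that can be emulated accurately. We ask how many runs are actually needed, either to locate the best input or to tell a structural error from a tuning error. For the separable Gaussian process model, with any correlation function, we show that the cost is governed by the product of the effective number of outputs, $Q$, and the proportion of variance that the design explains. If this product is small, every procedure fails, however many waves and basis vectors it uses. If it exceeds a constant times the logarithm of a covering number, one wave and one basis vector are enough. For smooth product correlations in $d$ inputs, with typical correlation $e^{-\gamma}$ and $\log d\ll\gamma\ll d$, we find the exact exponent. When $Q=e^{a\gamma}$ with $0<a<1$, the number of runs needed is $(d/\gamma)^{(\kappa+o(1))\gamma}$, where $1-\kappa+\kappa\log\kappa=a$, whilst emulation requires $\kappa\ge1$. When $a>1$, the $d+1$ runs that perturb one parameter at a time suffice. Reducing the output to a few principal components fixed in advance forfeits the whole of this saving. We discuss the consequences for climate model tuning.
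\end{abstract}

\section{Introduction}

Since the work of \citet{sacks}, statistical methods for expensive computer models have been organised around the emulator. Bayesian calibration \citep{koh} and history matching \citep{craig,vernon} both spend a limited number of runs on learning the simulator, and then use what was learned to search for inputs that agree with observations. When the output is a spatial field, it is normally projected onto its leading principal components first \citep{higdon}.

\citet{salter} showed that this projection can make a capable simulator appear unable to match the data, a situation that they named the `terminal case'. Their remedy rotates the basis towards the observations, subject to each coefficient remaining possible to emulate. They also observed that climate modelling centres seldom use these methods, and often vary parameters one at a time instead \citep[see also][]{hourdin}. This led them to ask whether the methodology scales to such models, and whether it can separate tuning errors, which a change of parameters would remove, from structural errors, which it would not.

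These are questions about the number of runs. For emulation that number is well understood. It is bounded below through the eigenvalues of the covariance function \citep{micchelli}, and it grows very quickly with the number of inputs \citep{lifshits,khartov}. For calibration there are many sequential designs \citep{damblin,surer,oliveira}, and there is empirical evidence that aggregating spatial data weakens the inference \citep{chang}. \citet{fyodorov} used the replica method to study the recovery of an input from many Gaussian outputs, but took the whole map to be known. We know of no earlier result giving the number of runs that calibration requires as a function of the size of the output.

In this paper we provide one. We prove a lower bound that holds for every sequential procedure, and match it, up to a logarithmic factor in the number of outputs, with a procedure that has one wave and one basis vector. We then evaluate the bound for product correlation functions. Calibration can be superpolynomially cheaper than emulation, because many outputs that are individually unpredictable can together identify the best input.

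In Section 2 we state the model and the two tasks. Section 3 gives the lower bound and its consequences for existing basis methods. Section 4 presents the single vector algorithm. In Section 5 we derive the exact rate of exchange between outputs and runs, and Section 6 is a discussion. The longer proofs are in the Supplemental Material.

\section{Calibration and structural error}

Let the simulator $f(\x)$ have output of length $\ell$, and let its input space $\Theta$ be a compact metric space. We use the separable Gaussian process prior \citep{rougier,conti}, with a known constant mean that we subtract, so that
\[
\E[f(\x)]=\mathbf 0,\qquad \mathrm{Cov}(f(\x),f(\x'))=K(\x,\x')\,\Sf .
\]
Here $K$ is a continuous correlation function and $\Sf\neq\mathbf 0$. The best input $\best$ has prior $\pi$. The sum of model discrepancy and observation error is $\boldsymbol\epsilon\sim\mathrm N(\mathbf 0,\W)$, with $\W$ positive definite. We take $f$, $\best$ and $\boldsymbol\epsilon$ to be independent, and $K$, $\Sf$, $\W$ and $\pi$ to be known.

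\subsection{Tuning error and structural error}

We compare two explanations of the observations $\obs$:
\[
H_1:\ \obs=f(\best)+\boldsymbol\epsilon,\qquad\qquad H_0:\ \obs=f'(\best)+\boldsymbol\epsilon,
\]
where $f'$ is an independent copy of $f$. Hypothesis $H_1$ is the usual calibration model, under which any bias beyond $\boldsymbol\epsilon$ is a tuning error. Under $H_0$ the error is structural: reality has the same statistical character as the simulator output, but is unrelated to it. This is our probabilistic counterpart of the terminal case. The distribution of $\obs$ is the same under both hypotheses, so they can only be separated by running the model.

A \emph{procedure} sees $\obs$ and then makes $n$ runs, at a design $\X=(\x_1,\ldots,\x_n)$. Each input may depend on $\obs$, on all earlier output and on independent random numbers. The procedure returns a verdict, $H_0$ or $H_1$, and an estimate $\hat\x$. This covers sequential Bayesian calibration, history matching in any number of waves with any choice of basis, and tuning by hand.

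We write $P_0$ and $P_1$ for the joint distributions, under the two hypotheses, of $\best$ and everything that the procedure sees. Their total variation distance, $\TV(P_0,P_1)$, limits both tasks. The two error probabilities of the verdict sum to at least $1-\TV(P_0,P_1)$. Also, $\hat\x$ is independent of $\best$ under $P_0$, so its chance of being close to $\best$ under $P_1$ exceeds that of a guess by at most $\TV(P_0,P_1)$.

\subsection{Effective outputs and explained variance}

Let $\lambda_1\ge\cdots\ge\lambda_\ell$ be the eigenvalues of $\W^{-1}\Sf$, and put $\rho_j=\lambda_j/(1+\lambda_j)$. The \emph{effective number of outputs} is
\[
Q=\tr\{\Sf(\Sf+\W)^{-1}\}=\sum_{j=1}^{\ell}\rho_j .
\]
Every pattern whose variability exceeds the error tolerance contributes between $1/2$ and $1$. Hence $Q$ can be large even when a few patterns carry nearly all of the variance.

The proportion of prior variance at $\x$ that is explained by the design is
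\[
\V(\X,\x)=K(\x,\X)K(\X,\X)^{+}K(\X,\x),
\]
where $+$ denotes the pseudo-inverse. The emulator variance is $\{1-\V(\X,\x)\}\Sf$.

Write $K(\x,\x')=\langle\phi_{\x},\phi_{\x'}\rangle$ for unit vectors $\phi_{\x}$ in a Hilbert space, and let $\Pi$ be the projection onto the span of $\phi_{\x_1},\ldots,\phi_{\x_n}$. Then $\V(\X,\x)=\|\Pi\phi_{\x}\|^2$. Let $M_n$ be the sum of the $n$ largest eigenvalues of $S=\int\phi_{\x}\otimes\phi_{\x}\,\pi(d\x)$. By Ky Fan's inequality, as in \citet{micchelli}, every design of $n$ runs has
\begin{equation}\label{kyfan}
\int\V(\X,\x)\,\pi(d\x)=\tr(\Pi S)\le M_n .
\end{equation}

\section{Limits to calibration with spatial output}

A sequential design can use $\obs$ to move towards $\best$, so we might hope that it would escape \eqref{kyfan}. Our first theorem shows that it cannot do so until the explained variance at $\best$ is of order $1/Q$ (proved in S2).

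\begin{theorem}\label{lower}
For every procedure with $n$ runs and every $\varepsilon\in(0,1/2]$,
\[
\TV(P_0,P_1)\ \le\ P_0\{\V(\X,\best)>\varepsilon\}+3\sqrt{\varepsilon Q}\ \le\ \frac{M_n}{\varepsilon}+3\sqrt{\varepsilon Q}.
\]
In particular, $\TV(P_0,P_1)\to0$ along any sequence of problems for which $\max(Q,1)M_n\to0$.
\end{theorem}

The probability in the bound is taken under $P_0$, where the design carries no information about $\best$. The proof uses the chain rule for relative entropy, as in lower bounds for adaptive sensing \citep{arias}, and stops it when the design first explains a proportion $\varepsilon$ of the variance.

\subsection{Bases fixed in advance}

\begin{result}\label{fixed}
Let $\boldsymbol\Gamma$ be a fixed $\ell\times q$ matrix of rank $q$. For procedures that see only $\boldsymbol\Gamma^T\obs$ and $\boldsymbol\Gamma^Tf(\x_i)$, Theorem \ref{lower} holds with $q$ in place of $Q$.
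\end{result}
\begin{proof}
The projected problem has the form of Section 2, with variance matrices $\boldsymbol\Gamma^T\Sf\boldsymbol\Gamma$ and $\boldsymbol\Gamma^T\W\boldsymbol\Gamma$. Its effective number of outputs is a sum of $q$ numbers in $[0,1)$.
\end{proof}

This applies to the leading principal components of $\Sf$, whatever share of the variance they contain. It also applies to a basis learned from an independent source. It does not cover bases computed from $\obs$ or from the runs themselves.

\subsection{The reconstruction test}

\citet{salter} diagnose a terminal case analysis when the reconstruction error of $\obs$ on a basis $\mathbf B$,
\[
\mathcal R_{\W}(\mathbf B,\obs)=\min_{\mathbf c}\,(\obs-\mathbf B\mathbf c)^T\W^{-1}(\obs-\mathbf B\mathbf c),
\]
exceeds $T=\chi^2_{\ell,0.995}$. When $Q$ is large this happens even for a model with no structural error, and for every basis taken from the ensemble (proved in S3).

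\begin{result}\label{span}
Let $\X$ be a fixed design of $n<\ell$ runs, and let the columns of $\mathbf B$ lie in the span of their outputs. Suppose that $\Delta=\ell+(Q-3n)/2-T>0$. Under $H_1$, given any $\best$ with $\V(\X,\best)\le1/2$,
\[
\Pr\{\mathcal R_{\W}(\mathbf B,\obs)\le T\}\le 5\ell/\Delta^2 .
\]
The same holds if the ensemble mean is first subtracted from $\obs$.
\end{result}

Since $T=\ell+O(\sqrt\ell)$, the bound tends to zero when $Q\gg n+\sqrt\ell$. A failed reconstruction test is then no evidence that $\W$ has been misspecified. As we show next, the same runs may be enough to find $\best$.

\section{Optimal basis selection}

We follow \citet{salter} in letting the basis depend on $\obs$. However, we require neither that it reconstructs $\obs$ nor that its coefficient can be emulated accurately. The basis is the single vector
\[
\mathbf b=Q^{-1}(\Sf+\W)^{-1}\obs ,
\]
which has the form of the optimal fingerprint of \citet{hasselmann}.

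\subsection{The single vector algorithm}

Fix a design $\X$ and a resolution $r\in(0,1]$. Let $\N\subset\Theta$ be a finite set such that every $\x$ has some $\x'\in\N$ with $\|\phi_{\x}-\phi_{\x'}\|\le r$. We write $N(r)$ for the smallest possible size of $\N$, and use a set of that size. The algorithm is as follows.
\begin{enumerate}
\item Run the simulator on $\X$, and record the scalars $s_i=\mathbf b^Tf(\x_i)$.
\item Form the kriging mean $m(\x)=K(\x,\X)K(\X,\X)^{+}(s_1,\ldots,s_n)^T$.
\item Let $\hat\x$ maximise $2m(\x)-\V(\X,\x)$ over $\N$.
\item If this maximum is positive and $\V(\X,\hat\x)>4r^2$, return $H_1$ and $\hat\x$. Otherwise return $H_0$.
\end{enumerate}

\begin{theorem}\label{upper}
Each of the following holds with probability at least $1-N(r)e^{-Qr^2/8}$.
\begin{enumerate}
\item[(i)] Under $H_0$, the algorithm returns $H_0$.
\item[(ii)] Under $H_1$, given any $\best$ with $\V(\X,\best)>49r^2$, the algorithm returns $H_1$, and $\|\Pi(\phi_{\hat\x}-\phi_{\best})\|\le5r$.
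\end{enumerate}
\end{theorem}

The proof is in S4. Thus $Q\V$ must be at least of order one, and it is enough for it to be a large multiple of $\log N(r)$. The next statement compares the algorithm directly with its competitors, for every $K$ and $\pi$.

\begin{corollary}\label{compare}
Suppose that $Q\ge1$, and that some procedure with $n$ runs has error probabilities summing to $\alpha$. Let $\delta\in(0,1)$ and $r=\delta/(21\sqrt Q)$. There is a fixed design of $n$ runs on which the single vector algorithm has error probabilities summing to at most $\alpha+3\delta$, in every problem with the same $K$ and $\pi$ and with effective number of outputs
\[
Q'\ge3528\,\delta^{-2}\,Q\log\{N(r)/\delta\}.
\]
\end{corollary}
\begin{proof}
Take $\varepsilon=\delta^2/(9Q)=49r^2$ in Theorem \ref{lower}. Since $\TV(P_0,P_1)\ge1-\alpha$, we have $P_0\{\V(\X,\best)>\varepsilon\}\ge1-\alpha-\delta$. Under $P_0$ the design is independent of $\best$, so some realisation of it has $\pi\{\V(\X,\cdot)>\varepsilon\}\ge1-\alpha-\delta$. We apply Theorem \ref{upper} to this design, noting that $N(r)e^{-Q'r^2/8}\le\delta$.
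\end{proof}

For separating structural error from tuning error, then, the combined value of all further waves and all further basis vectors is at most a logarithmic factor in $Q$.

\section{Application to models with many parameters}

Let $\Theta=[-1,1]^d$, with the default parameter values at the origin. Under $\pi$, the coordinates are independent draws from a fixed distribution with mean $0$, variance $\sigma^2$ and a bounded density. We take the product correlation
\[
K(\x,\x')=\prod_{i=1}^dK_0\Big(\frac{\theta_i-\theta_i'}{L}\Big),
\]
where $K_0$ is a fixed, twice continuously differentiable, stationary correlation function with $K_0''(0)=-1$. After rescaling, this includes the squared exponential, and the Mat\'ern with smoothness above $1$.

Put $\gamma=d\sigma^2/L^2$, so that two typical inputs have correlation about $e^{-\gamma}$. We let $d\to\infty$, with $L$, $\ell$, $\Sf$ and $\W$ depending on $d$, in such a way that
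\begin{equation}\label{regime}
\frac{\gamma}{\log d}\to\infty,\qquad\frac{\gamma}{d}\to0,\qquad\frac{\log Q}{\gamma}\to a\in[0,\infty).
\end{equation}
In this regime each parameter has a small, smooth effect, but their joint effect is far from linear.

Let $\X_k$ consist of the points of $\{0,1\}^d$ with at most $k$ non-zero coordinates. This design perturbs at most $k$ parameters at a time. It is of the type used in anchored expansions \citep{rabitz}, and low order designs of this kind have been used to fit quadratic approximations to climate models \citep{neelin}. Define
\[
I(\kappa)=1-\kappa+\kappa\log\kappa ,
\]
which decreases from $I(0)=1$ to $I(1)=0$.

We say that a sequence of procedures \emph{fails} if $\TV(P_0,P_1)\to0$. It \emph{succeeds} if both of its error probabilities tend to zero and, for some $c>0$,
\[
P_1\{\textstyle\max_i|\hat\theta_i-\theta_i^*|\le e^{-c\gamma}\}\to1 .
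\]

\begin{theorem}\label{law}
Assume \eqref{regime}, and let $\kappa\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\log n\le\kappa\gamma\log(d/\gamma)$, then $M_n\le e^{-\gamma I(\kappa)+o(\gamma)}$. If also $I(\kappa)>a$, every sequence of procedures with $n$ runs fails.
\item[(ii)] If $I(\kappa)<a$, the single vector algorithm on $\X_{\lfloor\kappa\gamma\rfloor}$ succeeds for a suitable $r$. It uses $n$ runs, where $\log n\le(\kappa+o(1))\gamma\log(d/\gamma)$.
\item[(iii)] If $a>1$, the algorithm succeeds on $\X_1$, with $d+1$ runs. Provided that $\log\{\ell(1+\lambda_1)\}=O(\gamma)$, no sequence of procedures with $o(d)$ runs succeeds.
\end{enumerate}
\end{theorem}

The proof is in S5. For $0<a<1$, let $n^*$ be the smallest number of runs with which the two error probabilities can be made to sum to at most $1/2$. Parts (i) and (ii) give
\begin{equation}\label{exchange}
\log n^*=(\kappa_a+o(1))\,\gamma\log(d/\gamma),\qquad\text{where }I(\kappa_a)=a .
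\end{equation}
The same exponent governs the number of runs needed to locate $\best$.

By (i) and \eqref{kyfan}, an emulator that explains any fixed proportion of the variance needs at least $(d/\gamma)^{(1-o(1))\gamma}$ runs. Calibration is therefore superpolynomially cheaper than emulation whenever $a>0$. For example, $\kappa_{1/2}\approx0.19$, so at $a=1/2$ it needs less than the fifth root of that number of runs. In (ii) and (iii) the emulator explains a vanishing proportion of the variance, and yet $\best$ is recovered to exponential accuracy. By Markov's inequality, the exact posterior based on the same runs concentrates at $\best$ too.

The saving is lost under the usual dimension reduction. By Result \ref{fixed} and part (i), any procedure restricted to a fixed basis of $q=e^{o(\gamma)}$ vectors needs $(d/\gamma)^{(1-o(1))\gamma}$ runs, whatever the value of $Q$. It can also be lost by spreading the runs over the input space (proved in S6).

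\begin{result}\label{fill}
Assume \eqref{regime} with $1<a<2$, and let $0<p<2-a$. Every sequence of procedures whose design consists of at most $e^{p\gamma}$ independent draws from $\pi$ fails.
\end{result}

In this range, $d+1$ runs that vary one parameter at a time succeed, whilst a random design of superpolynomial size reveals nothing. The reason is that a typical input has correlation about $e^{-\gamma/2}$ with the default setting, but only about $e^{-\gamma}$ with another typical input.

\section{Discussion}

We have shown that the cost of calibration depends on the product $Q\V$, whereas the cost of emulation depends on $\V$ alone. The lower bound allows arbitrary sequential use of the full output. The upper bound uses one wave and one basis vector, and for product correlations the two meet in the exchange law \eqref{exchange}.

The results support the central idea of \citet{salter}, that the basis should be chosen using the observations. One vector chosen in this way can be superpolynomially more efficient than any small fixed basis. They also show that accurate emulation of the coefficients and accurate reconstruction of the observations are both unnecessary. Finally, they identify a regime in which the modellers' practice of perturbing parameters individually gives a design of optimal order.

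There are several limitations. The results are averages over a correctly specified separable prior, and $H_0$ describes an error that affects the whole field. Structural errors confined to a few patterns are not treated. We count simulator runs only, and the search in step 3 may take time exponential in $d$. The law \eqref{exchange} is asymptotic and requires $\gamma=o(d)$. For a fixed correlation length, Theorems \ref{lower} and \ref{upper} still apply, but we have not determined the exponent.

The gain also requires $Q$ to be large, and \citet{peatier} argue that the response of a climate model to its parameters has relatively few effective degrees of freedom. Where that is so, Theorem \ref{lower} shows that no choice of basis or design can make calibration much cheaper than emulation in the setting of Section 5. In either case, $Q$ is a quantity worth assessing before a tuning experiment is designed.

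\begin{thebibliography}{99}\small
\bibitem[Arias-Castro et al.(2013)]{arias} Arias-Castro, E., Cand\`es, E. J. and Davenport, M. A. (2013). On the fundamental limits of adaptive sensing. \emph{IEEE Trans. Inform. Theory} 59, 472--481.
\bibitem[Chang et al.(2014)]{chang} Chang, W., Haran, M., Olson, R. and Keller, K. (2014). Fast dimension-reduced climate model calibration and the effect of data aggregation. \emph{Ann. Appl. Stat.} 8, 649--673.
\bibitem[Conti and O'Hagan(2010)]{conti} Conti, S. and O'Hagan, A. (2010). Bayesian emulation of complex multi-output and dynamic computer models. \emph{J. Statist. Plann. Inference} 140, 640--651.
\bibitem[Craig et al.(1996)]{craig} Craig, P. S., Goldstein, M., Seheult, A. H. and Smith, J. A. (1996). Bayes linear strategies for matching hydrocarbon reservoir history. \emph{Bayesian Statistics} 5, 69--95.
\bibitem[Damblin et al.(2018)]{damblin} Damblin, G. et al. (2018). Adaptive numerical designs for the calibration of computer codes. arXiv:1502.07252.
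\bibitem[Fyodorov(2019)]{fyodorov} Fyodorov, Y. V. (2019). A spin glass model for reconstructing nonlinearly encrypted signals corrupted by noise. arXiv:1805.06982.
\bibitem[Hasselmann(1993)]{hasselmann} Hasselmann, K. (1993). Optimal fingerprints for the detection of time-dependent climate change. \emph{J. Climate} 6, 1957--1971.
\bibitem[Higdon et al.(2008)]{higdon} Higdon, D., Gattiker, J., Williams, B. and Rightley, M. (2008). Computer model calibration using high-dimensional output. \emph{J. Amer. Statist. Assoc.} 103, 570--583.
\bibitem[Hourdin et al.(2017)]{hourdin} Hourdin, F. et al. (2017). The art and science of climate model tuning. \emph{Bull. Amer. Meteor. Soc.} 98, 589--602.
\bibitem[Kennedy and O'Hagan(2001)]{koh} Kennedy, M. C. and O'Hagan, A. (2001). Bayesian calibration of computer models. \emph{J. R. Stat. Soc. B} 63, 425--464.
\bibitem[Khartov and Limar(2021)]{khartov} Khartov, A. A. and Limar, I. A. (2021). Asymptotic analysis in multivariate average case approximation with Gaussian kernels. arXiv:2101.06331.
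\bibitem[Lifshits and Tulyakova(2006)]{lifshits} Lifshits, M. A. and Tulyakova, E. V. (2006). Curse of dimensionality in approximation of random fields. \emph{Probab. Math. Statist.} 26, 97--112.
\bibitem[Micchelli and Wahba(1981)]{micchelli} Micchelli, C. A. and Wahba, G. (1981). Design problems for optimal surface interpolation. In \emph{Approximation Theory and Applications}. Academic Press.
\bibitem[Neelin et al.(2010)]{neelin} Neelin, J. D. et al. (2010). Considerations for parameter optimization and sensitivity in climate models. \emph{Proc. Natl. Acad. Sci.} 107, 21349--21354.
\bibitem[Oliveira et al.(2024)]{oliveira} Oliveira, R., Sejdinovic, D., Howard, D. and Bonilla, E. V. (2024). Bayesian adaptive calibration and optimal design. arXiv:2405.14440.
\bibitem[Peatier et al.(2023)]{peatier} Peatier, S., Sanderson, B. M. and Terray, L. (2023). On the spatial calibration of imperfect climate models. EGUsphere preprint 2023-2269.
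\bibitem[Rabitz and Ali\c{s}(1999)]{rabitz} Rabitz, H. and Ali\c{s}, \"O. F. (1999). General foundations of high-dimensional model representations. \emph{J. Math. Chem.} 25, 197--233.
\bibitem[Rougier(2008)]{rougier} Rougier, J. (2008). Efficient emulators for multivariate deterministic functions. \emph{J. Comput. Graph. Statist.} 17, 827--843.
\bibitem[Sacks et al.(1989)]{sacks} Sacks, J., Welch, W. J., Mitchell, T. J. and Wynn, H. P. (1989). Design and analysis of computer experiments. \emph{Statist. Sci.} 4, 409--423.
\bibitem[Salter et al.(2019)]{salter} Salter, J. M., Williamson, D. B., Scinocca, J. and Kharin, V. (2019). Uncertainty quantification for computer models with spatial output using calibration-optimal bases. \emph{J. Amer. Statist. Assoc.} 114, 1800--1814.
\bibitem[S\"urer et al.(2023)]{surer} S\"urer, \"O., Plumlee, M. and Wild, S. M. (2023). Sequential Bayesian experimental design for calibration of expensive simulation models. arXiv:2305.16506.
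\bibitem[Vernon et al.(2010)]{vernon} Vernon, I., Goldstein, M. and Bower, R. G. (2010). Galaxy formation: a Bayesian uncertainty analysis. \emph{Bayesian Anal.} 5, 619--669.
\end{thebibliography}

\pagebreak
\begin{center}\textbf{\Large Supplemental Material: Proofs}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Canonical form}

Choose $\mathbf A$ with $\mathbf A\W\mathbf A^T=\mathbf I$ and $\mathbf A\Sf\mathbf A^T=\mathrm{diag}(\lambda_j)$. Then $(\mathbf Af(\x))_j=\sqrt{\lambda_j}\,G_j(\phi_{\x})$, where $G_1,\ldots,G_\ell$ are independent centred Gaussian processes, linear on the Hilbert space, with $\mathrm{Cov}(G_j(u),G_j(v))=\langle u,v\rangle$.

Put $z_j=(\mathbf A\obs)_j/\sqrt{1+\lambda_j}$ and $z=(z_j)$. Under either hypothesis the $z_j$ are independent standard normals. Under $H_0$ they are independent of $G$, and under $H_1$
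\[
z_j=\sqrt{\rho_j}\,G_j(\phi_{\best})+\sqrt{1-\rho_j}\,\epsilon_j ,
\]
with the $\epsilon_j$ standard normal and independent of each other and of $(G,\best)$.

Let $e_1,\ldots,e_n$ be obtained from $\phi_{\x_1},\ldots,\phi_{\x_n}$ by Gram--Schmidt. If $\phi_{\x_i}$ is in the span of its predecessors, we enlarge the space and take for $e_i$ a new unit vector orthogonal to every $\phi_{\x}$. Put $\zeta_{ij}=G_j(e_i)$. Everything that the procedure sees is a function of the \emph{record}, which consists of $z$, the random numbers and the $\zeta_{ij}$. Under $H_0$ the $\zeta_{ij}$ are independent standard normals, independent of the rest of the record.

Now fix $\x$, and let $P_{\x}$ be the distribution of the record under $H_1$ given $\best=\x$. We also write $P_0$ for its distribution under $H_0$. Define
\[
c_i=\langle\phi_{\x},e_i\rangle,\qquad
t_{ij}=z_j-\sqrt{\rho_j}\sum_{h\le i}c_h\zeta_{hj},\qquad
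v_{ij}=1-\rho_j\sum_{h\le i}c_h^2 ,
\]
so that $\sum_ic_i^2=\V(\X,\x)$.

Given $z$ and the random numbers, $G$ is Gaussian, and each $e_i$ is determined by earlier runs. We may therefore condition sequentially as if the $e_i$ were fixed. Under $P_{\x}$, given $z$, the random numbers and the earlier runs, the $\zeta_{ij}$ are independent over $j$, with
\begin{equation}\label{step}
\zeta_{ij}\sim\mathrm N\Big(\frac{\sqrt{\rho_j}\,c_i\,t_{i-1,j}}{v_{i-1,j}},\ \frac{v_{ij}}{v_{i-1,j}}\Big).
\end{equation}
By Bayes' theorem, the ratio of this density to the standard normal density is $\varphi(t_{ij};v_{ij})/\varphi(t_{i-1,j};v_{i-1,j})$, where $\varphi(\cdot\,;v)$ is the $\mathrm N(0,v)$ density. The product of these ratios telescopes. With $c=(c_1,\ldots,c_n)$, we obtain
\begin{equation}\label{lr}
\frac{dP_{\x}}{dP_0}=\Lambda(c):=\prod_{j=1}^\ell\frac{\varphi\big(z_j-\sqrt{\rho_j}\sum_ic_i\zeta_{ij};\,1-\rho_j\|c\|^2\big)}{\varphi(z_j;1)} .
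\end{equation}

\section{Proof of Theorem \ref{lower}}

Fix $\x$. Let $\tilde c_i=c_i$ if $\sum_{h\le i}c_h^2\le\varepsilon$, and let $\tilde c_i=0$ otherwise. Then $\tilde c_i$ is known before the $i$th output is seen, and $\sum_i\tilde c_i^2\le\varepsilon$. Let $\tilde P$ be the distribution of the record defined by \eqref{step} with $\tilde c$ in place of $c$. In the rest of this proof, $t_{ij}$ and $v_{ij}$ are also computed from $\tilde c$, so that $v_{ij}\ge1/2$.

The measures $\tilde P$ and $P_{\x}$ agree on subsets of $\mathcal E=\{\V(\X,\x)\le\varepsilon\}$. For any event $\mathcal A$, therefore,
\begin{equation}\label{split}
P_0(\mathcal A)-P_{\x}(\mathcal A)\le P_0(\mathcal E^c)+P_0(\mathcal A\cap\mathcal E)-\tilde P(\mathcal A\cap\mathcal E)\le P_0(\mathcal E^c)+\TV(P_0,\tilde P).
\end{equation}

Since $\log s\le s-1$, the relative entropy of $\mathrm N(0,1)$ with respect to $\mathrm N(\mu,s)$ satisfies
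\[
\frac12\Big(\frac{1+\mu^2}{s}-1+\log s\Big)\le\frac{\mu^2+(1-s)^2}{2s}.
\]
For the distribution in \eqref{step}, the right-hand side equals
\[
\frac{\rho_j\tilde c_i^2\,(t_{i-1,j}^2+\rho_j\tilde c_i^2)}{2\,v_{i-1,j}\,v_{ij}}\ \le\ 2\rho_j\tilde c_i^2\big(t_{i-1,j}^2+\tfrac12\big).
\]
Under $P_0$, the sequence $(t_{ij})_{i=0}^n$ is a martingale with $\E_0t_{nj}^2\le1+\varepsilon\le3/2$. Doob's inequality gives $\E_0\max_it_{ij}^2\le6$. By the chain rule for relative entropy,
\[
\mathrm{KL}(P_0\,\|\,\tilde P)\le2\varepsilon\sum_j\rho_j\big(\E_0\max_it_{ij}^2+\tfrac12\big)\le13\,\varepsilon Q .
\]
Pinsker's inequality then gives $\TV(P_0,\tilde P)\le3\sqrt{\varepsilon Q}$.

Substituting this in \eqref{split} and integrating over $\x\sim\pi$ proves the first inequality of the theorem. Under $P_0$ the design is independent of $\best$, so the second follows from \eqref{kyfan} and Markov's inequality. For the final claim, take $\varepsilon=\{M_n/\max(Q,1)\}^{1/2}$. \qed

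\section{Proof of Result \ref{span}}

Given $\best$, we can write $\obs$ as the kriging mean at $\best$ plus a vector $\boldsymbol\xi$. The kriging mean lies in the span of the outputs, and
\[
\boldsymbol\xi\sim\mathrm N\big(\mathbf 0,\ \W+\{1-\V(\X,\best)\}\Sf\big)
\]
is independent of the outputs. The ensemble mean also lies in their span. In both cases, then, the reconstruction error is at least the squared length of the projection of $\mathbf A\boldsymbol\xi$ onto a subspace of dimension $\ell-n$ that is determined by the outputs.

The variance matrix of $\mathbf A\boldsymbol\xi$ is diagonal, with entries at least $1+\rho_j/2$. By Cauchy's interlacing theorem, the reconstruction error is stochastically at least $\sum_{j>n}(1+\rho_j/2)\,\xi_j^2$, for independent standard normals $\xi_j$. This sum has mean at least $\ell-n+(Q-n)/2=T+\Delta$ and variance at most $9\ell/2$. Chebyshev's inequality gives the result. \qed

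\section{Proof of Theorem \ref{upper}}

Under $H_1$ we condition on $\best$ throughout. Let $y$ be the vector in the range of $\Pi$ such that
\[
\langle y,u\rangle=Q^{-1}\sum_j\sqrt{\rho_j}\,z_j\,G_j(u)\qquad\text{for all $u$ in that range.}
\]
Since $(\Sf+\W)^{-1}=\mathbf A^T\mathrm{diag}\{(1+\lambda_j)^{-1}\}\mathbf A$, we have $s_i=\langle y,\phi_{\x_i}\rangle$, and hence $m(\x)=\langle y,\phi_{\x}\rangle$. It follows that
\[
\|y\|^2-\|y-\Pi\phi_{\x}\|^2=2m(\x)-\V(\X,\x).
\]
So the algorithm finds a nearest point $\hat w$ to $y$ in the set $\mathcal B=\{0\}\cup\{\Pi\phi_{\x}:\x\in\N\}$, and returns $H_1$ exactly when $\|\hat w\|>2r$. The mean $\bar y$ of $y$ is $0$ under $H_0$ and $\Pi\phi_{\best}$ under $H_1$.

We next bound the fluctuations of $y$. The product of two standard normals with correlation $\varrho$ is distributed as $\{(1+\varrho)\xi_1^2-(1-\varrho)\xi_2^2\}/2$, for independent standard normals $\xi_1,\xi_2$. For $|s|\le1/4$ we have $\log\E e^{s(\xi_1^2-1)}\le2s^2$. Hence, for $|t|\le1/4$, the centred product has cumulant generating function at most $t^2(1+\varrho^2)\le2t^2$.

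For a fixed unit vector $u$, the pairs $(z_j,G_j(u))$ are independent over $j$. Taking $t=r/4$ in Chernoff's bound gives
\begin{equation}\label{chernoff}
\Pr\{\langle y-\bar y,u\rangle>r\}\le\exp(-tQr+2t^2Q)=e^{-Qr^2/8}.
\end{equation}

Choose a non-random $w_0\in\mathcal B$ nearest to $\bar y$. Then $w_0=\bar y=0$ under $H_0$, and $\|w_0-\bar y\|\le r$ under $H_1$. We apply \eqref{chernoff} to the at most $N(r)$ directions from $w_0$ to the other points of $\mathcal B$. Outside an event of probability at most $N(r)e^{-Qr^2/8}$, the inequality $\|y-\hat w\|\le\|y-w_0\|$ gives
\[
\|\hat w-w_0\|^2\le2\langle y-w_0,\hat w-w_0\rangle\le2\,(r+\|\bar y-w_0\|)\,\|\hat w-w_0\| .
\]
Under $H_0$ this shows that $\|\hat w\|\le2r$, which is (i). Under $H_1$ it shows that $\|\hat w-\Pi\phi_{\best}\|\le5r$. If $\|\Pi\phi_{\best}\|>7r$, then $\|\hat w\|>2r$, so $\hat w=\Pi\phi_{\hat\x}$ and (ii) follows. \qed

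\section{Proof of Theorem \ref{law}}

By \eqref{regime}, $L\to\infty$, and both $d$ and $L$ are $e^{o(\gamma)}$. Write $K_0(x-x')=\langle\psi(x),\psi(x')\rangle$. Since $K_0$ is twice continuously differentiable, $\psi$ is continuously differentiable, with $\|\psi'\|=1$ and $\psi'(0)\perp\psi(0)$. We take $\phi_{\x}=\bigotimes_i\psi(\theta_i/L)$. Uniformly for $0<|x|\le2$,
\begin{equation}\label{logk}
\log K_0(x/L)=-(1+o(1))\,x^2/(2L^2).
\end{equation}

\subsection*{Part (i)}

Here $S=S_1^{\otimes d}$, where $S_1=\E[\psi(\theta_1/L)\otimes\psi(\theta_1/L)]$ has trace one. Let $1-\beta$ be the largest eigenvalue of $S_1$, and let $\theta_1'$ be an independent copy of $\theta_1$. By \eqref{logk},
\begin{align*}
1-\beta&\ge\langle\psi(0),S_1\psi(0)\rangle=\E K_0(\theta_1/L)^2=1-(1+o(1))\gamma/d,\\
(1-\beta)^2&\le\tr S_1^2=\E K_0\{(\theta_1-\theta_1')/L\}^2=1-(2+o(1))\gamma/d .
\end{align*}
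So $\beta=(1+o(1))\gamma/d$.

Choose $t>0$ with $\beta^t=\kappa$. Then $t=(1+o(1))\log(1/\kappa)/\log(d/\gamma)\to0$. The other eigenvalues of $S_1$ sum to $\beta$, so
\[
\tr S_1^{1+t}\le1-\beta+\beta^{1+t}=1-\beta(1-\kappa).
\]
H\"older's inequality gives $M_n^{1+t}\le n^t\,(\tr S_1^{1+t})^d$. Therefore
\[
(1+t)\log M_n\le\gamma\{\kappa\log(1/\kappa)-(1-\kappa)\}+o(\gamma)=-\gamma I(\kappa)+o(\gamma).
\]
If $I(\kappa)>a$, then $\max(Q,1)M_n\to0$, and Theorem \ref{lower} applies.

\subsection*{Part (ii), and success in part (iii)}

In part (ii) let $k=\lfloor\kappa\gamma\rfloor$. The design has at most $(ed/k)^k$ points, which gives the stated bound on $n$. In part (iii) let $k=1$ and $\kappa=0$. In both cases $I(\kappa)<a$.

\emph{Coordinates.} Let $\eta_0=\psi(0)$, and let $\eta_1$ be the normalised component of $\psi(1/L)$ orthogonal to $\eta_0$. Then $\eta_1\to\psi'(0)$. Define
\[
u(x)=\langle\psi(x/L),\eta_1\rangle/K_0(x/L).
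\]
We have $u(0)=0$ and $Lu'(x)\to1$ uniformly on $[-1,1]$. Hence $u(x)=(1+o(1))x/L$, and for large $d$
\begin{equation}\label{inv}
|u(x)|\le2/L\le1,\qquad|x-x'|\le2L\,|u(x)-u(x')| .
\end{equation}

For $J\subseteq\{1,\ldots,d\}$, let $\eta_J$ be the tensor product with $\eta_1$ in the positions in $J$ and $\eta_0$ elsewhere. The feature vector of the design point with support $J$ is a combination of the $\eta_{J'}$ with $J'\subseteq J$, in which $\eta_J$ has a non-zero coefficient. So the $\eta_J$ with $|J|\le k$ form an orthonormal basis for the range of $\Pi$. The coordinates of $\Pi\phi_{\x}$ in this basis are
\[
w_J(\x)=\prod_{i=1}^dK_0(\theta_i/L)\prod_{i\in J}u(\theta_i).
\]

\emph{Size of the signal.} By the law of large numbers, $\|\best\|^2=(1+o(1))d\sigma^2$ on an event whose probability tends to one. We work on this event, and put $u_i=u(\theta_i^*)$. Then
\[
\prod_iK_0(\theta^*_i/L)^2=e^{-\gamma+o(\gamma)},\qquad\sum_iu_i^2=\gamma+o(\gamma),\qquad k\max_iu_i^2=o(\gamma).
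\]
Let $\omega_i^2$ be the sum of $w_J(\best)^2$ over the sets $J$ with $|J|=k-1$ and $i\notin J$. Choosing the elements of $J$ one at a time and using Stirling's formula, we find that, uniformly in $i$,
\begin{equation}\label{signal}
\omega_i^2\ge e^{-\gamma+o(\gamma)}\,\frac{\big(\sum_hu_h^2-k\max_hu_h^2\big)^{k-1}}{(k-1)!}=e^{-\gamma I(\kappa)+o(\gamma)} .
\end{equation}

\emph{The verdict.} Fix $p\in(I(\kappa),a)$ and take $r=e^{-p\gamma/2}$. Since $\|\phi_{\x}-\phi_{\x'}\|\le L^{-1}\sum_i|\theta_i-\theta_i'|$, a regular grid gives $N(r)\le(1+d/r)^d$. Thus $\log N(r)=e^{o(\gamma)}$, whilst $Qr^2=e^{(a-p)\gamma+o(\gamma)}$, and so $N(r)e^{-Qr^2/8}\to0$. By \eqref{signal}, $\V(\X_k,\best)\ge\omega_1^2>49r^2$ for large $d$. Theorem \ref{upper} now shows that both error probabilities tend to zero. It also shows that, with $P_1$-probability tending to one, the differences $D_J=w_J(\best)-w_J(\hat\x)$ satisfy $\sum_{|J|\le k}D_J^2\le25r^2$.

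\emph{The estimate.} Put $\hat u_i=u(\hat\theta_i)$. For $|J|=k-1$ and $i\notin J$,
\[
D_{J\cup\{i\}}=(u_i-\hat u_i)\,w_J(\best)+\hat u_iD_J .
\]
Taking Euclidean norms over these $J$, and using $|\hat u_i|\le1$, gives $|u_i-\hat u_i|\,\omega_i\le10r$. By \eqref{inv} and \eqref{signal},
\[
\max_i|\hat\theta_i-\theta_i^*|\le\frac{20Lr}{\min_i\omega_i}\le\exp\{-(p-I(\kappa))\gamma/2+o(\gamma)\},
\]
so the algorithm succeeds.

\subsection*{The lower bound in part (iii)}

Let $n=o(d)$ and $B=\ell(1+\lambda_1)$. Define the event
\[
\mathcal G=\Big\{\|z\|^2\le d\ell,\ \ \sum_{i,j}\zeta_{ij}^2\le10dB\Big\}.
\]
We first show that $P_1(\mathcal G)\to1$. Markov's inequality gives $P_1(\|z\|^2>d\ell)\le1/d$. For $\|c\|\le1$, the variances in \eqref{lr} are at least $(1+\lambda_1)^{-1}$, so $\Lambda(c)\le\exp(B/2+\|z\|^2/2)$. Under $P_0$, $\sum\zeta_{ij}^2$ is $\chi^2_{n\ell}$, and exceeds $x$ with probability at most $2^{n\ell/2}e^{-x/4}$. For $n\le d$ it follows that
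\[
P_1(\mathcal G^c)\le\frac1d+\exp\Big(\frac B2+\frac{d\ell}2+\frac{d\ell}2-\frac{10dB}4\Big)\le\frac1d+e^{-dB}.
\]

On $\mathcal G$, the function $c\mapsto\log\Lambda(c)$ is Lipschitz on the unit ball of $\mathbb R^n$, with a constant $C_1\ge1$ that is a fixed polynomial in $d$ and $B$. So $\log C_1=O(\gamma)$. Let $\mathcal C$ be a non-random $1/C_1$-net of the ball with at most $(3C_1)^n$ points. On $\mathcal G$, for every $\x$,
\[
\frac{dP_{\x}}{dP_0}\le e\sum_{c\in\mathcal C}\Lambda(c),
\]
and $\E_0\Lambda(c)=1$ for each non-random $c$.

Let $C_2$ bound the prior density of one coordinate. For every $c_0>0$, the set of $\x$ within $e^{-c_0\gamma}$ of $\hat\x$ in each coordinate has prior probability at most $(2C_2e^{-c_0\gamma})^d$. Hence
\[
P_1\big(\mathcal G,\ \max_i|\hat\theta_i-\theta_i^*|\le e^{-c_0\gamma}\big)\le e\,(3C_1)^n\,(2C_2e^{-c_0\gamma})^d=e^{-c_0\gamma d+o(\gamma d)}\to0 ,
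\]
and the procedures do not succeed. \qed

\section{Proof of Result \ref{fill}}

Fix $\delta>0$ small enough that $p<1-2\delta$ and $a+p<2(1-2\delta)$. By Hoeffding's inequality, two independent draws from $\pi$ have squared distance at least $2(1-\delta)\sigma^2d$, except with probability $e^{-c_\delta d}$ for some $c_\delta>0$.

The set $\X\cup\{\best\}$ contains $e^{O(\gamma)}=e^{o(d)}$ pairs. With probability tending to one, therefore, \eqref{logk} shows that all of their correlations lie in $[0,e^{-(1-2\delta)\gamma}]$. On this event the off-diagonal entries in each row of $K(\X,\X)$ sum to at most $1/2$ for large $d$, so its eigenvalues are at least $1/2$. It follows that
\[
\V(\X,\best)\le\varepsilon:=2\,e^{p\gamma-2(1-2\delta)\gamma}.
\]
Since $\varepsilon Q\to0$, the first inequality of Theorem \ref{lower} gives $\TV(P_0,P_1)\to0$. \qed

\end{document}
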